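\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}:\par\smallskip}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1.}}
\newcommand{\done}{\hfill$\Box$\par\medskip}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\centerline{\bf\large Ferromagnetism and logarithmic reversal time in Ising model}
\bigskip
\centerline{\bf\large on directed Barabasi-Albert network}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent Abstract:

Simulations have been taken to show that Ising spins on directed Barabasi-Albert networks never order. We prove that this is true only for $m\le2$ neighbours. For every $m\ge3$ the Glauber dynamics has an explicit Curie temperature $T_c>0$, below which the stationary magnetization of $N\to\infty$ spins concentrates on two values $\pm\mu(T)\ne0$. With random updating, the time to reverse it is $\frac12\ln N+(\ln N)^{o(1)}$ at every $T<T_c$. For ordered sweeps we prove Arrhenius bounds which are uniform in $N$.

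\head{Introduction}

On undirected scale-free networks [1] the Ising model is ferromagnetic [2]. On the directed version, Sumour and Shabat [3] and Sumour, Shabat and Stauffer [4] saw the magnetization decay after a time $\tau\propto\exp({\rm const}/T)$, and concluded that there is no ferromagnetism. Later numerical work agreed [5], and the review [6] noted that a theory was missing.

Two related problems are better understood. On directed random graphs, heat bath dynamics is described by a mean field equation [7], the reason given being that the neighbours of a site are uncorrelated. This reason fails here, since all spins are driven by a few old ones which keep flipping however large $N$ is. Antunovi\'c, Mossel and R\'acz [8] solved preferential attachment models in which each site chooses its state once, on arrival; see [9] for other acyclic networks. Their theorem is the closest earlier result. It covers one sweep through the spins in order of age, but not random updating, where the spins respond with delays and many reversals travel through the network at once.

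Here we treat that dynamics, by applying the urn recursion of [8] to whole spin histories. This gives a bistable wave equation in time and logarithmic age, and we prove that its domains coarsen. No simulations are used.

\head{Directed scale-free network}

We take the network of the program printed in [3]. Each of the $m$ core sites has all core sites, itself included, as neighbours. A list initially holds $m$ copies of each core site. Site $n+1$ draws $m$ entries of the list, independently and uniformly, as its neighbours. These entries and $m$ copies of $n+1$ are then appended, so that with $n$ sites the list has length $m(2n-m)$.

A spin feels only the neighbours which it drew. Hence the first $N$ sites of the infinite network form the system of size $N$.

\head{Ising dynamics}

We put $J=k_B=1$; the temperature unit of [4] is then $2.269$. Let $h_i$ be the sum of the $m$ neighbour spins of $S_i=\pm1$. At an update, $S_i$ receives an independent uniform mark in $[0,1]$. It becomes $+1$ if the mark is below $\frac12[1+\tanh(h_i/T)]$, and $-1$ otherwise. This rule preserves the order between configurations. A mark below $1/(1+e^{2m/T})$ gives $+1$ whatever the neighbours are, and we call it {\it forcing}.

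Except in Theorem 3, each spin is updated at the rings of its own Poisson clock of rate one. The stationary process uses clocks on the whole time axis. It is well defined, since forcing marks reset the whole core arbitrarily far in the past and each later spin is determined by its last update.

Let $M_N(t)=N^{-1}\sum_{i\le N}S_i(t)$. Starting with all spins up, let $\tau_N(a)$ be the first time with $M_N\le a$; in [4], $a=3/4$. Probabilities and averages $\av{\cdot}$ include both network and dynamics. Constants $c,C>0$ may depend on $m$ and $T$.

Let $Y_j$ be a sum of $j$ independent signs of mean $y$, and put
$$f(y)=\av{\tanh(Y_m/T)}.$$
This function is odd, with $f'>0$ on $[-1,1]$ and $f(1)<1$. For $m\le2$ it equals $y\tanh(m/T)$, and we set $T_c=0$. For $m\ge3$ we have $f''(y)=\frac14m(m-1)\av{d(Y_{m-2})}$, where
$$d(z)=\tanh\frac{z+2}T+\tanh\frac{z-2}T-2\tanh\frac zT
=\frac{2\sinh\frac{2z}T}{\cosh\frac{2z}T+\cosh\frac4T}-\frac{2\sinh\frac{2z}T}{\cosh\frac{2z}T+1}$$
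is odd and negative for $z>0$. For $y>0$ each positive value of $Y_{m-2}$ is likelier than its opposite, so $f''<0$ on $(0,1]$. The slope $f'(0)$ decreases with $T$, from $\av{|Y_m|}_{y=0}\ge3/2$ to zero. Thus
\begin{equation}
f'(0)=2^{-m}\sum_{j=0}^m\binom mj(m-2j)\tanh\frac{m-2j}{T}=1
\end{equation}
has a unique root $T_c>0$. For $m=7$ it is $T_c\simeq6.07$, or $2.67$ in the units of [4].

Let $\mu$ be the largest root of $f(\mu)=\mu$, the mean field equation of [7]. Then $\mu>0$ exactly when $T<T_c$, and in that case $f'(\mu)<1$.

\stat{Theorem 1} {\it For all $m\ge1$ and $T>0$, the stationary law of $M_N$ converges to $\frac12(\delta_\mu+\delta_{-\mu})$ as $N\to\infty$. In the stationary process, $\av{M_N(0)M_N(t)}\to\mu^2$ for every fixed $t$.}

\stat{Theorem 2} {\it Start with all spins up and let $N\to\infty$.

(a) In probability, uniformly on bounded time intervals, $M_N(t)$ converges to the solution of $dM/dt=f(M)-M$, $M(0)=1$, which decreases to $\mu$. Hence $\tau_N(a)\to\int_a^1dy/(y-f(y))$ for $\mu<a<1$.

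(b) For $T<T_c$ there is $\alpha<1$ such that for every $|a|<\mu$, with probability tending to one,}
$$-\ln\ln N\ \le\ \tau_N(a)-\tfrac12\ln N\ \le\ \exp[(\ln\ln N)^\alpha].$$

For $m=2$, part (a) gives the exact Arrhenius law
$$\tau_N(3/4)\to\tfrac12\ln(4/3)\,(1+e^{4/T}).$$

The description in [3,4] suggests that the simulations went through the sites in the order $1,\dots,N$. For such sweeps the time scale is different.

\stat{Theorem 3} {\it Let $m\ge3$, use ordered sweeps, and put $\Delta=2\lfloor(m+1)^2/4\rfloor$. For each $\epsilon>0$, the probability of
$$2m-\epsilon\le T\ln\tau_N(3/4)\le\Delta+\epsilon$$
tends to one as $T\to0$, uniformly in $N\ge m$.}

\head{Front equation}

Let $X_n(t)$ be the mean spin over the list when it contains $n$ sites. Let ${\cal F}_n$ be generated by the links, clocks and marks of these sites, {\it at all times}. Put $t_0=0$ for the all-up start and $t_0=-\infty$ for the stationary process, and define
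$${\cal K}[F](t)=e^{-(t-t_0)}+\int_{t_0}^te^{-(t-t')}F(t')\,dt' .$$
Given ${\cal F}_n$, the neighbour spins of site $n+1$ at a time $t'$ are independent signs of mean $X_n(t')$. Averaging over the last ring of this site gives
$$V_n(t):=\av{S_{n+1}(t)\mid{\cal F}_n}={\cal K}[f(X_n)](t).$$
Counting the $2m$ new entries of the list, we get exactly
\begin{equation}\label{urn}
X_{n+1}=(1-b_n)X_n+b_nV_n+b_n\xi_{n+1},\qquad b_n=\frac1{2n+2-m},
\end{equation}
with $|\xi_{n+1}(t)|\le4$ and $\av{\xi_{n+1}(t)\mid{\cal F}_n}=0$.

Define {\it levels} by $s_m=0$ and $s_{n+1}=s_n-\ln(1-b_n)$, so that $s_n=\frac12\ln n+O(1)$. For $s_n\le s<s_{n+1}$ write $X(s,t)=X_n(t)$ and $V(s,t)=V_n(t)$. Given $k\ge m$, let $u$ solve $\partial_su=V-u$ with $u(s_k,t)=X_k(t)$, and let $v={\cal K}[f(u)]$. Then $|u|,|v|\le1$ and
\begin{equation}\label{front}
\partial_su=v-u+(V-v),\qquad \partial_tv=f(u)-v .
\end{equation}
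The first lemma says that the noise $V-v$ is small and that $V$ determines $M_N$.

\stat{Lemma 1} {\it (a) $\av{(X-u)^2}\le Ce^{-s}$.

(b) Fix $\Lambda>0$, and let $t_1$ be ${\cal F}_k$-measurable. With conditional probability at least $1-C_\Lambda/k$ given ${\cal F}_k$,
$$|V-v|\le e^{-s/2}\quad\mbox{for all } s\ge s_k \mbox{ and } t\ge t_0 \mbox{ with } |t-t_1|\le e^{\Lambda s}.$$
Almost surely this bound holds from some level on.

(c) In probability, uniformly for $0\le t\le\ln N$,
$$M_N(t)-\int_0^{s_N}V(s,t)\pi_N(s)\,ds\to0,$$
where $\pi_N$ is a probability density with $\pi_N(s)\le Ce^{-2(s_N-s)}$.}

\step{Proof} By (\ref{urn}), for $s_n\le s<s_{n+1}$,
$$|X-u|\le\eta_n(t):=2b_n+\Big|\sum_{i=k}^{n-1}b_ie^{-(s_n-s_{i+1})}\xi_{i+1}(t)\Big| .$$
The weights are at most $C/\sqrt{in}$, so their squares sum to at most $Cn^{-1}\ln(n+1)$. Azuma's inequality gives $\av{\eta_n(t)^j\mid{\cal F}_k}\le C_jn^{-j/3}$ for every $j$. This proves (a).

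Next, $|V-v|\le f'(0)\bar\eta_n(t)$, where $\bar\eta_n(t)=\int_{t_0}^te^{-(t-t')}\eta_n(t')dt'$. By Jensen's inequality $\bar\eta_n$ obeys the same moment bounds. Since $e^t\bar\eta_n(t)$ is nondecreasing, it suffices to control $\bar\eta_n$ at $O(n^{\Lambda/2})$ integer times. As $e^{-s/2}\ge cn^{-1/4}$, the bound in (b) fails for a given $n$ with conditional probability $O(n^{\Lambda/2-j/12})$. For large $j$ this is $O(n^{-2})$. Summing over $n\ge k$, and using the Borel-Cantelli lemma, gives (b).

For (c), let $\pi_N$ spread mass $1/(N-m)$ uniformly over each $[s_n,s_{n+1})$. At fixed $t$, Azuma's inequality for $\sum_n(S_{n+1}-V_n)$ bounds the difference by $\epsilon$, except with probability exponentially small in $N$. Apply this on a time grid of spacing $\epsilon$. With the same kind of exception, each grid interval contains at most $2\epsilon N$ rings. Since also $|\partial_tV|\le2$, the difference is $O(\epsilon)$ throughout. \done

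\step{Proof of Theorem 2(a)} Take $k=m$, and note that $M={\cal K}[f(M)]$. Put $F(t)=\limsup_{s\to\infty}|u(s,t)-M(t)|$. By (\ref{front}), Lemma 1(b) and Fatou's lemma, almost surely
$$F(t)\le\limsup_{s\to\infty}|v(s,t)-M(t)|\le f'(0)\int_0^tF(t')\,dt' .$$
So $F=0$. Then $v$ and $V$ tend to $M$ locally uniformly, and Lemma 1(c) applies. \done

This also proves Theorem 1 for $T\ge T_c$. The stationary process lies between those started all down and all up, whose limits $\mp M(t)$ tend to zero. From now on $T<T_c$.

\head{Droplets}

Extend $f$ beyond $[-1,1]$ linearly, with slope $f'(1)$, and put $W(y)=\int_\mu^y(z-f(z))dz$. This is an even double well, vanishing only at its nondegenerate minima $\pm\mu$. Its second derivative is nondecreasing in $|y|$ and at most $\kappa^2:=1-f'(1)<1$. From
$$0\le W\big(y-W'(y)/\kappa^2\big)\le W(y)-W'(y)^2/(2\kappa^2)$$
we get $|W'|\le\kappa\sqrt{2W}$. Define the kink $U$ by $U'=\sqrt{2W(U)}$, $U(0)=0$. It increases from $-\mu$ to $\mu$, and for some $\lambda>0$,
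\begin{equation}\label{kink}
U''=W'(U),\qquad|U''|\le\kappa U',\qquad \mu-|U(z)|+U'(z)\le Ce^{-\lambda|z|}.
\end{equation}
Without noise, $u=U(t-s)$ solves (\ref{front}). This front reaches level $s_N$ at time $\frac12\ln N+O(1)$. But neighbouring fronts attract and annihilate, so we must find out which of them survive.

We use the moving coordinate $x=t-s-{\rm const}$. A dot is the $s$-derivative at fixed $x$, while $\partial_s$ is still taken at fixed $t$. A {\it supersolution} is a pair $u,v$ with values in $[-1,1]$, absolutely continuous in $s$ and in $t$ respectively, with
$$\partial_su\ge v-u-e^{-s/2},\qquad\partial_tv\ge f(u)-v .$$
The next lemma is deterministic. It says that a droplet lives exponentially long, and that two nearby droplets merge into one longer than both together. Such slow motion is well known for Allen-Cahn equations [10]. We need a version for rough data with noise, and use barriers of the type introduced by Fife and McLeod, with a truncated distance function as in Chen's work [11].

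\stat{Lemma 2} {\it There are positive constants $\delta,\theta,c_0,C,L_*,s_*$, with $\theta<1$, such that the following holds for $L\ge L_*$, $\sigma\ge s_*$ and every supersolution in the strip $s\ge\sigma$, $|x|\le4L$.

(a) If $u\ge\mu-\delta$ on $|x|\le L$ at level $\sigma$, then for $|x|\le L$ and $\sigma\le s\le\sigma+e^{c_0L}$,
$$v\ge\mu-Ce^{-c_0(L-|x|)}-Ce^{-c_0(s-\sigma)} .$$

(b) If $u\ge\mu-\delta$ on $\theta L\le|x|\le(2+\theta)L$ at level $\sigma$, then $u\ge\mu-\delta$ on $|x|\le(2+\theta/2)L$ at level $\sigma+D(L)$, where $D(L)=4\theta Le^{8\theta L}\le e^{c_0L/2}$.}

\step{Proof. Step 1: comparison} For a $C^2$ function $\phi$ put
$${\cal L}\phi=\partial_s\partial_t\phi+\partial_s\phi+\partial_t\phi+W'(\phi)
=\dot\phi_x-\phi_{xx}+\dot\phi+W'(\phi)$$
and $\psi=\phi+\partial_s\phi+e^{-s/2}$. Suppose that, up to some level $\sigma'$, we have ${\cal L}\phi\le-e^{-s/2}$ in the strip and
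\begin{equation}\label{bdry}
\phi\le u\ \mbox{ on } s=\sigma \mbox{ and on } x=4L,\qquad \psi\le v\ \mbox{ on } x=-4L .
\end{equation}
Then $\phi\le u$ and $\psi\le v$ up to level $\sigma'$. Indeed,
$$(\partial_s+1)(\phi-u)\le\psi-v,\qquad(\partial_t+1)(\psi-v)\le f'(0)(\phi-u)_+ .$$
Let $F(s)$ be the supremum of $(\phi-u)_+$ up to level $s$. Integrating the second inequality from $x=-4L$ gives $\psi-v\le f'(0)F(s)$. Lines of fixed $t$ enter the strip through $s=\sigma$ or $x=4L$. So the first inequality gives $F(s)\le f'(0)\int_\sigma^sF$, and $F=0$.

\step{Step 2: the barrier} Choose $\delta<\mu/6$ with $4\nu:=W''(\mu-6\delta)>0$; then $\nu<1/4$. Put $A=1/(\delta\mu)$, $c_0=\min(\lambda/8,\nu/2)$ and $\theta=c_0/20$. Fix $Z>0$ with $\mu-U(Z)\le\delta\mu$. We take
$$\phi=U(\zeta)-q(s)G(\zeta)-r(x),\qquad G=1+A(\mu-U),$$
$$q(s)=\delta e^{-\nu(s-\sigma)}+q_0,\qquad r(x)=4e^{-4\nu L}\cosh\nu x,\qquad\zeta=\omega(y(s,x)).$$
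Here $\omega$ is smooth, equals $y$ for $y\le L/4$, is constant for $y\ge L/4+2$, and has $0\le\omega'\le1$ and $|\omega''|\le1$. Let $\ell(s)=B\int_\sigma^sq$, with a constant $B$ fixed in Step 3.

For (a) take $q_0=e^{-c_0L}$, $\sigma'=\sigma+e^{c_0L}$ and $y=L-|x|-\ell(s)$. Then $\ell\le C$.

For (b) put $g=\theta L$, $\gamma=\frac12e^{-8g}$, $q_0=\gamma/(10B)$ and $\sigma'=\sigma+2g/\gamma=\sigma+D(L)$. Take $y=\min(y_1,y_2)$, where
$$y_1=2L+g-|x|-\ell(s),\qquad y_2=\tfrac12\ln\cosh2x-g-\ell(s)+\gamma(s-\sigma).$$
For large $L$ we have $\ell\le B\delta/\nu+g/5\le g/4$. Since $|x|-1\le\frac12\ln\cosh2x\le|x|$, also $y_1+y_2\ge L$.

In both cases, for large $L$, the corners of $y$ lie where $\omega$ is constant. So $\zeta$ is smooth, $|\zeta_x|\le1$, and its first and second derivatives are bounded uniformly in $L$. Moreover $e^{-c_0L}\le q_0\le\delta$. Where $\zeta\ge-Z$ we have $|x|\le3L$, and hence $r\le q_0$.

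\step{Step 3: the differential inequality} Differentiation and (\ref{kink}) give
$${\cal L}\phi=(1+Aq)\Gamma-AqU''+A\dot qU'\zeta_x+(\nu^2r-\dot qG)+W'(\phi)-W'(U),$$
$$\Gamma=U'\,(\dot\zeta+\dot\zeta_x-\zeta_{xx})+U''\,(1-\zeta_x^2+\dot\zeta\zeta_x).$$
Since $0\le-\dot q\le\nu q$, we have $\nu^2r-\dot qG\le\nu(U-\phi)$.

If $\zeta\le-Z$, then $\phi\le U\le-\mu+\delta$. If $\zeta\ge Z$, then $G\le2$ and $\phi\ge\mu-6\delta$. In both ranges $W'(\phi)-W'(U)\le-4\nu(U-\phi)$. For $|\zeta|\le Z$ we have $U-\phi\le Cq$ and $U'\ge c$, so the same bound holds after adding $CqU'$. As $U-\phi\ge q$,
\begin{equation}\label{L}
{\cal L}\phi\le(1+Aq)\Gamma+C_1qU'-3\nu q,
\end{equation}
with $C_1$ independent of $B$ and $L$. Take $B=C_1/(1-\kappa)$. We claim that, uniformly as $L\to\infty$,
\begin{equation}\label{G}
\Gamma\le-C_1qU'+o(q_0).
\end{equation}
There are three cases.

(i) If $y\ge L/4$, then $|\Gamma|+C_1qU'\le Ce^{-\lambda L/4}=o(q_0)$.

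(ii) If $y<L/4$ and locally $\zeta={\rm const}\pm x-\ell(s)$, then $\Gamma=-Bq(U'\pm U'')\le-C_1qU'$.

(iii) If $y=y_2<L/4$, then
$$\Gamma=(\gamma-Bq)(U'+U''\tanh2x)-\frac{2U'-U''}{\cosh^22x}
\le-C_1qU'+(2\gamma-e^{-4|x|})U'.$$
The last term is not positive for $|x|\le2g$. For $|x|>2g$ we have $\zeta\ge g/2$, so it is at most $C\gamma e^{-\lambda g/2}=o(q_0)$.

By (\ref{L}) and (\ref{G}), ${\cal L}\phi\le-2\nu q\le-e^{-s/2}$ once $L_*$ and $s_*$ are large.

\step{Step 4: boundary values and conclusion} At level $\sigma$ we have $\phi\le\mu-\delta$ everywhere, and $\phi\le-\delta(1+A\mu)<-1$ where $\zeta\le0$. The set where $\zeta>0$ lies inside the given droplets. On $|x|=4L$ we have $\zeta\le-L$ and $r\ge2$, so $\phi\le-1$. Further,
$$\psi=U-(q+\dot q)G-(r-r')+(1+Aq)U'(\dot\zeta-\zeta_x)+e^{-s/2},$$
with $|r'|\le r/4$ and $(q+\dot q)G\ge3q/4\ge e^{-s/2}$. So $\psi\le-1$ there too, and (\ref{bdry}) holds.

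In case (a) we obtain $v\ge\psi\ge U(\zeta)-C(q+r+U'(\zeta))$ with $\zeta\ge\min(L/4,L-|x|-C)$. By (\ref{kink}) this gives the claim. In case (b), at level $\sigma'$ and for $|x|\le2L+g/2$, we have $y_1\ge g/4$ and $y_2\ge3g/4$. There $\phi\to\mu$ uniformly as $L\to\infty$, so $u\ge\mu-\delta$. \done

\head{Reversal time}

By Lemma 2(a), a droplet of length $C\ln s$ reaches level $s$. Holding the old spins fixed for that long costs at least a power of $s$ in probability, which is too much for our purpose. By Lemma 2(b), it is enough to hold them on a Cantor-like set of times.

\stat{Lemma 3} {\it There are $\alpha<1$ and $\epsilon_s\to0$ such that the following holds, for either start and either sign. Put $R=\exp[(\ln s)^\alpha]$. With probability tending to one as $s\to\infty$, there is $t'\in[s,s+R]$ with}
$$\pm V(s',t')\ge\mu-\epsilon_s\qquad\mbox{\it for all } s-\sqrt{\ln s}\le s'\le s .$$

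\step{Proof} We treat the plus sign. For the other, use $(-u,-v)$ and marks which force $-1$. We may assume $\theta L_*\ge1$.

Let $L_j=(2+\theta/2)^jL_*$, and let $K$ be the least index with $e^{c_0L_K}\ge s$. Then $L_K$ is of order $\ln s$, and
$$2^K=(L_K/L_*)^{\alpha_0},\qquad\alpha_0=\ln2/\ln(2+\theta/2)<1 .$$
Put $k=\lceil L_K^{(1-\alpha_0)/2}\rceil$. Consider the $2^K$ time intervals of half-length $L_*$ with centres
$$t_1+\sum_{j<K}\pm(1+\theta)L_j .$$
Since $\sum_{i<j}L_i\le L_j-L_*$, the gaps between them are at least $2\theta L_*\ge2$. Extend each interval by one time unit to the left. The extended intervals are disjoint and lie within $2L_K$ of $t_1$.

Call $t_1$ good if each of the first $k$ spins rings in each added unit, and all its marks in the extended intervals are forcing. Then $X_k=1$ on the original intervals. This has probability at least
$$\exp(-Ck2^K)\ge\exp[-C(\ln s)^{(1+\alpha_0)/2}].$$
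The trials $t_1=6L_K,12L_K,\dots$ are independent. Hence for $(1+\alpha_0)/2<\alpha<1$ a good $t_1\le R$ exists with probability tending to one. Take the first; it is ${\cal F}_k$-measurable.

At level $s'$ use the coordinate $x=t-t_1-(s'-s_k)$. The strip $s'\ge s_k$, $|x|\le6L_K$ lies in $t\ge0$. As $L_K$ is at most a fixed power of $k$, Lemma 1(b) with large $\Lambda$ shows that $(u,v)$ is a supersolution there, with probability tending to one.

Now apply Lemma 2(b) to pairs of droplets, with $L=L_0,\dots,L_{K-1}$ in turn. All strips needed lie in $|x|\le6L_K$. We get $u\ge\mu-\delta$ on $|x|\le L_K$ at the level
$$s_k+\sum_{j<K}D(L_j)\le s_k+K\sqrt s\le s/2 .$$
From there Lemma 2(a) applies up to level $s$. The time $t'=t_1+s-s_k$ lies in $[s,s+R]$. At the levels in question it has $0\le x\le\sqrt{\ln s}$, so $v\ge\mu-o(1)$. Finally $|V-v|\le e^{-s'/2}$. \done

\step{Proof of Theorem 2(b)} Lemma 3 with $s=s_N$ and Lemma 1(c) give a time $t'\le s_N+R$ with $M_N(t')\le-\mu+o(1)$. After a slight increase of $\alpha$, this is the upper bound.

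For the lower bound take $L=\ln N$, $k=\lceil L\rceil$ and $x=t+L-(s-s_k)$. Set $u=v=1$ for $t<0$. By Lemma 1(b) and $f(1)<1$, this is a supersolution on $|x|\le4L$ with probability tending to one. At level $s_k$ we have $u=1$ on $|x|\le L$. Suppose that
$$0\le t\le\tfrac12\ln N-\ln\ln N,\qquad s_N-\tfrac14\ln\ln N\le s\le s_N .$$
Then $x\ge0$ and $s-s_k\ge L-x\ge\frac14\ln\ln N-O(1)$. So Lemma 2(a) gives $V\ge\mu-o(1)$ uniformly. By Lemma 1(c), $M_N(t)\ge\mu-o(1)$ for all these $t$. \done

\head{Stationary state}

It remains to prove Theorem 1 below $T_c$. Besides $\pm\mu$, the noiseless equation (\ref{front}) has the solution zero and periodic wave trains, and we must exclude them. We use an energy balance per unit length, as is familiar for extended dissipative systems [12], together with Lemma 3. What matters is that $R$ is much smaller than $\sqrt s$.

\step{Step 1: energy} In this section let $u(s,t)=\int_0^se^{-(s-s')}V(s',t)ds'$. It differs by at most $e^{-s}$ from the earlier $u$ with $k=m$, and it is Lipschitz in $t$. Put
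$$p=\partial_su=V-u,\qquad z=\partial_tu,\qquad w=p+z,\qquad\rho=f(X)-f(u).$$
These fields are bounded and stationary in $t$, and $\av{\rho^2}\le Ce^{-s}$ by Lemma 1(a). From $\partial_tV=f(X)-V$ we get
\begin{equation}\label{ham}
\partial_tu=-p+w,\qquad\partial_tp=\partial_sz=-W'(u)-w+\rho .
\end{equation}
Let ${\cal E}(s)=\av{z^2/2+W(u)}\ge0$. Stationarity gives $\av{p\,\partial_tp}=\av{W'(u)z}=0$. Therefore
$$\frac{d{\cal E}}{ds}=\av{z\,\partial_tp+W'(u)p}=\av{w(\partial_tp+W'(u))}
=\av{w(\rho-w)}\le\frac{\av{\rho^2}-\av{w^2}}2 .$$
So ${\cal E}(s)$ converges and $\int_0^\infty\av{w^2}ds<\infty$. In particular $s\av{w^2}\to0$ along some sequence of levels $s\to\infty$. We work along this sequence in Steps 2 and 3.

\step{Step 2: an almost conserved quantity} Put $H=p^2/2-W(u)$. By (\ref{ham}),
$$\partial_tH=-w\,(p+W'(u))+p\rho .$$
Hence the mean total variation of $H$ on $0\le t\le R$ is at most
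$$CR\,\big(\av{w^2}^{1/2}+\av{\rho^2}^{1/2}\big)\to0 .$$
By Lemma 3 and stationarity, with probability tending to one $[0,R]$ contains a time with $u\ge\mu-o(1)$ and a time with $u\le-\mu+o(1)$. By continuity it contains a time with $u=\mu-o(1)$, and there $H\ge-W(u)=-o(1)$. Thus $H(s,0)\ge-o(1)$ in probability.

\step{Step 3: the limit} The paths $t\mapsto(u,p)$ are uniformly bounded and Lipschitz. Along a subsequence they converge in law, locally uniformly, to a stationary process. By (\ref{ham}) and Step 2, its paths obey
$$du/dt=-p,\qquad dp/dt=-W'(u),\qquad H={\rm const}\ge0 .$$
If $p$ vanishes at some time, then $W(u)=0$ and the path is one of the rest points $(\pm\mu,0)$. Otherwise $u$ is strictly monotone. In either case $u$ is monotone, so stationarity gives
$$n\av{|u(1)-u(0)|}=\av{|u(n)-u(0)|}\le2$$
for all $n$. Hence only the rest points occur. As $z=w-p$, it follows that ${\cal E}\to0$ along the subsequence. Since ${\cal E}$ converges, ${\cal E}(s)\to0$ as $s\to\infty$ without restriction.

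\step{Step 4: the magnetization} We now know that $|u|\to\mu$ in probability and $\av{z^2}\to0$. From $p=w-z$ we get $\int_{s-d}^s\av{|p|}\,ds'\to0$ for every fixed $d$. Also
$$V(s,t)-u(s_N,t)=p(s,t)-\int_s^{s_N}p(s',t)\,ds' .$$
So Lemma 1(c) gives $M_N(t)-u(s_N,t)\to0$ in probability, and $|M_N|\to\mu$. The two signs are equally likely by spin-flip symmetry. Finally $\av{|u(s_N,t)-u(s_N,0)|}\le|t|\av{|z|}\to0$, which gives the limit of the correlation. This proves Theorem 1. \done

\head{Ordered sweeps}

In an ordered sweep, each site outside the core sees the new values of all its neighbours. Within one sweep, (\ref{urn}) therefore holds with $V_n=f(X_n)$. This is the model of [8], in which a new site with $j$ up neighbours is up with probability $p_j=\frac12[1+\tanh((2j-m)/T)]$. It is proved there that, if $p_j\not\equiv j/m$ and both signs are present, the up fraction converges almost surely to a zero of the drift, and never to a repelling one. Here both signs eventually appear, so $M_N\to\pm\mu$ after each sweep. The Curie temperature is thus the same as for random updating.

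\step{Proof of Theorem 3} Once $j$ core spins have been set down in a sweep, the field on the next one is at most $m-2j$. Hence, from any state, the whole core is set down with probability at least
$$2^{-m}\exp\Big[-\frac2T\sum_{j\ge0}(m-2j)_+\Big]=2^{-m}e^{-\Delta/T}.$$
By monotonicity and symmetry, the sweep then ends with $M_N\le0$ with probability at least $1/2$. So $\av{\tau_N(3/4)}\le2^{m+1}e^{\Delta/T}$, and Markov's inequality gives the upper bound.

As $T\to0$, $f$ tends to a concave function on $[0,1]$ which fixes $0$ and $1$ and has slope above one at $0$. So for small $T$ we have $f(y)\ge y$ on $[0,0.95]$. The probability that one of the first $k$ spins turns down during $t$ sweeps is at most $tke^{-2m/T}$.

Condition on these spins being up after a given sweep, so that $X_k=1$, and let $k$ be large. For $X_n$ to fall below $0.9$ it must cross $[0.9,0.95]$, where its drift is nonnegative. The martingale $\sum_{n\ge k}b_n\xi_{n+1}$ must then drop by at least $0.04$. Since $\sum_{n\ge k}b_n^2\le1/k$, the maximal Azuma inequality bounds this probability by $2e^{-ck}$, with $c$ independent of $T$. Otherwise $f(X_n)\ge0.9$ for all $n\ge k$. Then for $N>k$ the event $M_N\le3/4$ requires $\sum_{n=k}^{N-1}(S_{n+1}-f(X_n))\le-0.15N$, which has probability at most $e^{-ck}$. Thus, for all $N$,
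$${\rm Prob}[\tau_N(3/4)\le t]\le t\,(ke^{-2m/T}+3e^{-ck}).$$
The choice $k=\lceil2m/(cT)\rceil$ gives the lower bound. \done

For $m=7$ the two bounds are $6.2$ and $14.1$ in the units of [4], and they enclose the fitted constant of about 11. We have not determined the constant within this range.

\head{Conclusion}

The finite decay times seen in [3,4] do not imply the absence of ferromagnetism. For $m\ge3$ and below the Curie temperature (1), a large network in its stationary state has magnetization close to $+\mu$ or $-\mu$; only the sign is forgotten. With random updating even the time to reverse the sign diverges, as $\frac12\ln N$. For 7 million spins this term is only about 8 steps per spin, so at low temperatures it is hidden by the Arrhenius waiting time. For $m\le2$ the earlier conclusion is correct.

\head{References}

\parindent 0pt

[1] R. Albert and A.L. Barab\'asi, Rev. Mod. Phys. 74, 47 (2002).

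[2] A. Aleksiejuk, J.A. Ho{\l}yst and D. Stauffer, Physica A 310, 260 (2002); R. van der Hofstad and R. Ray, arXiv:2504.04007.

[3] M.A. Sumour and M.M. Shabat, Int. J. Mod. Phys. C 16, 585 (2005) = cond-mat/0411055.

[4] M.A. Sumour, M.M. Shabat and D. Stauffer, Absence of ferromagnetism in Ising model on directed Barabasi-Albert network, cond-mat/0504460.

[5] F.W.S. Lima and D. Stauffer, Physica A 359, 423 (2006); M.A. Sumour, A.H. El-Astal, F.W.S. Lima, M.M. Shabat and H.M. Khalil, Int. J. Mod. Phys. C 18, 53 (2007).

[6] D. Stauffer, Phase transitions on fractals and networks, arXiv:0704.3849.

[7] A. Lipowski, A.L. Ferreira, D. Lipowska and K. Gontarek, Phys. Rev. E 92, 052811 (2015); A. Lipowski, A.L. Ferreira and D. Lipowska, arXiv:2312.02398.

[8] T. Antunovi\'c, E. Mossel and M.Z. R\'acz, Coexistence in preferential attachment networks, Combin. Probab. Comput. 25, 797 (2016) = arXiv:1307.2893.

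[9] S. Briend, L. Devroye and G. Lugosi, arXiv:2306.01727; A. Makur, E. Mossel and Y. Polyanskiy, arXiv:1811.03946.

[10] J. Carr and R.L. Pego, Comm. Pure Appl. Math. 42, 523 (1989); J.-P. Eckmann and J. Rougemont, chao-dyn/9706012; R. Folino, C. Lattanzio and C. Mascia, arXiv:1607.06796.

[11] P.C. Fife and J.B. McLeod, Arch. Rational Mech. Anal. 65, 335 (1977); X. Chen, J. Differential Equations 96, 116 (1992).

[12] Th. Gallay and S. Slijep\v{c}evi\'c, J. Dynam. Differential Equations 13, 757 (2001).

\end{document}
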